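# The block neighborhood: sharper bounds, and the uncomputability of the optimal one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrighi and Nesme bounded the block (or quantum) neighborhood of a reversible cellular automaton in terms of its neighborhood and its inverse neighborhood, and conjectured that their bound is optimal. We strictly improve this bound and their bound for compositions. We show that the conjecture is false in general, but true when the two neighborhoods coincide. Finally, we prove that the optimal bound is uncomputable, already in dimension one. Hence no computable replacement for their formula can make the conjecture true.

## 1. Introduction

### 1.1 Definitions

An RCA is a reversible cellular automaton $f:\Sigma^{\mathbb Z}\to\Sigma^{\mathbb Z}$ with $2\le|\Sigma|<\infty$. Its neighborhood $N(f)$ is the least set such that $f(c)_j$ is determined by $c|_{j+N(f)}$. Its dual neighborhood is $\tilde N(f)=-N(f^{-1})$. Sums and differences of sets are Minkowski sums and differences. If $\Delta(c,c')$ is the set of cells where $c$ and $c'$ differ, then

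$$\Delta(fc,fc')\subseteq\Delta(c,c')-N(f),\qquad \Delta(c,c')\subseteq\Delta(fc,fc')+\tilde N(f).\tag{1}$$

Changing a single cell shows that $N(f)\cap\tilde N(f)\neq\emptyset$.

The *block neighborhood* $BN(f)$ is the least set of cells on which a reversible gate must act to produce the output cell $0$, when a second reversible gate then produces the other outputs without touching that one. We use it through the following characterization.

**Fact** [1, §1]. We have $A\supseteq C+BN(f)$ if and only if both of the following hold:

- (i) $A\supseteq C+(N(f)\cup\tilde N(f))$.
- (ii) For all $a,a'\in\Sigma^A$ and $b,b'\in\Sigma^{\mathbb Z\setminus A}$: if $f(ab)=f(a'b)$ outside $C$, then $f(ab')=f(a'b')$ outside $C$.

Moreover, $BN(f^{-1})=-BN(f)$.

For a product $f\times g$, each of $N,\tilde N,BN$ is therefore the union of the corresponding sets for $f$ and $g$.

Call $(X,Y)$ *realizable* if it equals $(N(f),\tilde N(f))$ for some RCA $f$. For such a pair, the optimal bound on the block neighborhood is

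$$\mathrm{Opt}(X,Y)=\bigcup\{BN(f): N(f)=X,\ \tilde N(f)=Y\}.$$

Taking products shows that the two equalities may be replaced by inclusions $\subseteq$.

### 1.2 Previous results

Schumacher and Werner [2] proved the bound $X-X+Y$ for the neighborhood of the quantized automaton. Arrighi and Nesme [1, §2] proved

$$\mathrm{Opt}(X,Y)\subseteq \mathrm{AN}(X,Y):=(X-X+Y)\cap(X-Y+Y).\tag{2}$$

For a composition $F=f_n\cdots f_1$, put $U_k=N(f_k\cdots f_1)$ and $V_k=\tilde N(f_n\cdots f_{k+1})$, with $U_0=V_n=\{0\}$. They also proved

$$BN(F)\subseteq\bigcup_{k=1}^n\big(U_{k-1}+BN(f_k)+V_k\big).\tag{3}$$

**Conjecture** [1, §3.3]. If $(X,Y)$ is realizable and $X\cup Y\subseteq Z\subseteq\mathrm{AN}(X,Y)$, then some RCA has $(N,\tilde N,BN)=(X,Y,Z)$.

They proved this for $Z\subseteq\{2y-x:x,y\in X\cap Y\}$, and in particular when $X$ and $Y$ are the same interval.

Arrighi, Nesme and Werner [3] showed that $BN(f)$ equals the neighborhood of the quantization of $f$, and recorded (2) as the best general bound known to them. I know of no later improvement of (2) or (3), and of no resolution of the conjecture.

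### 1.3 New results

Let $\Gamma(X,Y)$ be the directed bipartite graph with an *input* vertex and an *output* vertex for each integer, and with the arcs

$$\text{input } i\to\text{output } j\ \text{ if } i-j\in X,\qquad \text{output } j\to\text{input } i\ \text{ if } i-j\in Y.$$

Cycles are always directed. Let $\mathrm{Cyc}(X,Y)$ be the set of $z$ such that $\Gamma(X,Y)$ has a cycle with all inputs in $Y$ and all outputs in $z-X$. Membership is tested on a graph with $|X|+|Y|$ vertices.

**Theorem 1.** For every realizable pair,
$$X+Y-(X\cap Y)\ \subseteq\ \mathrm{Opt}(X,Y)\ \subseteq\ \mathrm{Cyc}(X,Y)\ \subseteq\ \mathrm{AN}(X,Y).$$

**Theorem 2.** Let $F=f_n\cdots f_1$, $X_k=N(f_k)$ and $Y_k=\tilde N(f_k)$. If $z\in BN(F)$, then either $z\in U_k+V_k$ for some $0\le k\le n$, or a single index $k\geq1$ satisfies all of the following:

- (a) $z\in U_{k-1}+BN(f_k)+V_k$.
- (b) $z\in U_k-BN(f_k)+V_{k-1}$.
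- (c) $\Gamma(X_k,Y_k)$ has a cycle with inputs in $(z-U_k+Y_k)\cap(V_k+Y_k)$ and outputs in $(z-U_{k-1}-X_k)\cap(V_{k-1}-X_k)$.

Each $U_k+V_k$ lies in the right side of (3), so Theorem 2 refines (3). Section 3 shows that both improvements are strict.

**Theorem 3.**

- (a) The conjecture is false for $X=\{0,1,4\}$, $Y=-X$. Moreover, there are realizable pairs with $|X|=|Y|\to\infty$ for which $|\mathrm{AN}|=\Omega(|X|^3)$, while $\mathrm{Cyc}=\mathrm{Opt}$ has at most $|X|^2$ elements.
- (b) The conjecture is true whenever $X=Y$.
- (c) For a realizable pair, $\mathrm{Opt}=\mathrm{AN}$ if $X\subseteq Y$, if $Y\subseteq X$, or if both sets are intervals.

**Theorem 4.** No algorithm decides, given an RCA $f$ and an integer $z$, whether $z\in\mathrm{Opt}(N(f),\tilde N(f))$.

By [3], these are also statements about signalling in quantized automata.

Theorem 4 rests on the following theorem of Gurevich [5]: *it is undecidable whether a given finite set of equations between words implies a further given equation in all finite semigroups.* Word problems for finite structures were used for other undecidability results by Li [6] and by Kühne and Yashfe [7]. Our nonlinear examples are variants of the Toffoli automaton of [4].

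## 2. The upper bounds

A *history* of $f$ is a pair $(c,f(c))$, viewed as a function on the vertices of $\Gamma(N(f),\tilde N(f))$. The value at each vertex is determined by the values at its in-neighbors.

A *defect* is a pair of distinct histories that differ on a finite set, called its *support*. Every vertex of the support has an in-neighbor in the support. Hence **the support of a defect contains a cycle**.

A *corner* is a triple of configurations $(c,p,q)$ such that $\Delta(c,p)$ and $\Delta(c,q)$ are finite and disjoint. Its *splice* is obtained from $c$ by making both changes. The splice agrees with $p$ outside $\Delta(c,q)$, and with $q$ outside $\Delta(c,p)$. We say that $f$ *breaks* the corner if $(fc,fp,fq)$ is also a corner, but its splice is not the image of the splice of $(c,p,q)$.

**Lemma 5.** Let $X=N(f)$ and $Y=\tilde N(f)$.

- (a) If $z\in BN(f)\setminus(X\cup Y)$, then $f$ breaks a corner with $\Delta(c,p)=\{z\}$ and $\Delta(fc,fq)=\{0\}$.
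- (b) If $f$ breaks $(c,p,q)$, then $\Delta(c,p)$ meets $\Delta(fc,fq)+BN(f)$.
- (c) If $f$ breaks $(c,p,q)$, then $f$ has a defect whose support has its inputs in $(\Delta(fc,fp)+Y)\cap(\Delta(fc,fq)+Y)$ and its outputs in $(\Delta(c,p)-X)\cap(\Delta(c,q)-X)$.

*Proof.* (a) For $A=\mathbb Z\setminus\{z\}$ and $C=\{0\}$, condition (i) holds, so (ii) fails for some $a,a',b,b'$. Put $c=ab$, $q=a'b$ and $p=ab'$. This is a corner with splice $a'b'$, and it has the stated difference sets. Its image is a corner because $0\notin z-X$. The splice of the image agrees with $fp$ outside $0$, and $f(a'b')$ does not.

(b) Put $C=\Delta(fc,fq)$ and $A=C+BN(f)$, and suppose that $A$ misses $\Delta(c,p)$. By (1), $\Delta(c,q)\subseteq A$. So we can write $c=ab$, $q=a'b$ and $p=ab'$, with splice $d=a'b'$. By (ii), $fd=fp$ outside $C$. By (i), $fd=fq$ on $C$. Thus $fd$ is the splice of the image, a contradiction.

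(c) Let $d$ be the splice, and let $d'$ be the preimage of the splice of the image. Then $d\ne d'$. If $j\notin\Delta(c,p)-X$, then $(fd)_j=(fq)_j$ and $(fp)_j=(fc)_j$. The second equality gives $(fd')_j=(fq)_j$. Hence $\Delta(fd,fd')\subseteq\Delta(c,p)-X$. Exchanging $p$ with $q$, and $f$ with $f^{-1}$, gives the other three inclusions. ∎

**Proof of Theorem 2.** Suppose that $z\notin U_k+V_k$ for all $k$. Then $z\notin N(F)\cup\tilde N(F)$, so Lemma 5(a) gives a corner broken by $F$. Let $(c_k,p_k,q_k)$ be its image under $f_k\cdots f_1$. By (1),

$$\Delta(c_k,p_k)\subseteq z-U_k,\qquad \Delta(c_k,q_k)\subseteq V_k.$$

These sets are disjoint, so all these triples are corners. Since $F$ breaks the first, some $f_k$ breaks $(c_{k-1},p_{k-1},q_{k-1})$.

Lemma 5(b) gives (a). With $p$ and $q$ exchanged, it shows that $V_{k-1}$ meets $z-U_k+BN(f_k)$, which is (b). Lemma 5(c) gives a defect, whose support contains the cycle required in (c). ∎

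**Proof of the last two inclusions of Theorem 1.** The $z$ witnessed by cycles of length two are exactly the elements of $X+Y-(X\cap Y)$, and this set contains $X\cup Y$. So Theorem 2 with $n=1$ gives $\mathrm{Opt}\subseteq\mathrm{Cyc}$.

A cycle contains arcs in both directions. An arc from an input in $Y$ to an output in $z-X$ gives $z\in X-X+Y$. An arc in the other direction gives $z\in X-Y+Y$. ∎

## 3. Lower bounds and the conjecture

All vector spaces in this paper are finite-dimensional over $\mathbb F_2$.

**Proof of the first inclusion of Theorem 1.** Let $f$ realize $(X,Y)$ on the alphabet $\Sigma$. Let $z=x+y-w$ with $x\in X$, $y\in Y$ and $w\in X\cap Y$. By (i) we may assume that $z\notin X\cup Y$. In particular, $y\neq w$.

Let $H$ be a vector space with basis $e(\alpha,\beta)$, for $\alpha,\beta\in\Sigma$. On the alphabet $\Sigma\times\Sigma\times H$, define

$$g(u,v,t)_j=\big(f(u)_j,\ f(v)_j,\ t_{j+w}+e(u_{j+w},f(v)_j)\big).$$

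From the image $(u',v',t')$ we recover $t_i=t'_{i-w}+e(f^{-1}(u')_i,v'_{i-w})$. So $g$ is an RCA, and it realizes $(X,Y)$.

Since $y\in Y$, there are $u,\hat u$ with $\Delta(fu,f\hat u)=\{0\}$ and $u_y\ne\hat u_y$. Since $x\in X$, there are $v,\hat v$ with $\Delta(v,\hat v)=\{z\}$ such that $\beta=f(v)_{y-w}$ and $\hat\beta=f(\hat v)_{y-w}$ differ.

Put $t_i=e(u_i,f(v)_{i-w})$ and $\hat t_i=e(\hat u_i,f(v)_{i-w})$. The configurations $(u,v,t)$ and $(\hat u,v,\hat t)$ agree at $z$, because $z\notin Y$. Their images agree outside $0$.

Now replace $v$ by $\hat v$ in both. At cell $y-w\ne0$, the third tracks of the images become

$$e(u_y,\beta)+e(u_y,\hat\beta)\ \neq\ e(\hat u_y,\beta)+e(\hat u_y,\hat\beta).$$

So (ii) fails for $A=\mathbb Z\setminus\{z\}$ and $C=\{0\}$, and $z\in BN(g)$. ∎

**Proof of Theorem 3.** (a) For any finite $X\ni0$, the pair $(X,-X)$ is realized by the involution on two binary tracks

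$$f(u,v)_j=\Big(u_j,\ v_j+\sum_{x\in X}u_{j+x}\Big).$$

Here $\mathrm{AN}=(X-X-X)\cap(X+X-X)$.

Suppose that no nonempty sum of at most $2|X|$ nonzero elements of $X$, with repetitions allowed, vanishes. Each arc of $\Gamma(X,-X)$ subtracts an element of $X$ from the position. So every cycle of length at most $2|X|$ stays at one position and has length two. By Theorem 1,

$$\mathrm{Opt}(X,-X)=\mathrm{Cyc}(X,-X)=X-X.\tag{4}$$

For $X=\{0,1,4\}$ we have $2=4-1-1=1+1-0\in\mathrm{AN}$, but $2\notin X-X$. So the conjecture fails.

For the second claim, let $D=\{\pm10,\dots,\pm10^m\}$, $K=10^{m+1}$ and $X=\{0\}\cup(K+D)\cup(2K+D)$. Then $|X|=4m+1$ and (4) applies. The set $\mathrm{AN}$ contains $D+D+D$, which has at least $\binom m3$ elements.

(b) Let $z=x+y-w\notin X$ with $x,y,w\in X$. On three binary tracks, put

$$h(u,v,t)_j=(u_{j+y},\ v_{j+x},\ t_{j+w}+u_{j+w}v_{j+x}).$$

The inverse is given by $u_i=u'_{i-y}$, $v_i=v'_{i-x}$ and $t_i=t'_{i-w}+u'_{i-y}v'_{i-w}$. Hence $N(h)=\tilde N(h)=\{x,y,w\}$.

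The images of $(u,v,t)$ and $(\hat u,\hat v,\hat t)$ agree outside $0$ exactly when

$$\Delta(u,\hat u)\subseteq\{y\},\quad\Delta(v,\hat v)\subseteq\{x\},\quad\Delta(t,\hat t)\subseteq\{w,y\},\quad t_y+\hat t_y=(u_y+\hat u_y)v_z.$$

So for $C=\{0\}$, condition (ii) holds for $A=\{x,y,w,z\}$ and fails for $A=\mathbb Z\setminus\{z\}$. Therefore $BN(h)=\{x,y,w,z\}$.

To realize $(X,X,Z)$, take the product of the shifts by all elements of $X$ with one such $h$ for each $z\in Z\setminus X$.

(c) For nested sets, the two ends of Theorem 1 coincide. For intervals $X=[a,b]$ and $Y=[c,d]$, both ends equal $[a+c-\min(b,d),\ b+d-\max(a,c)]$. ∎

**The radius can also improve.** Take $X=\{0,\ \pm K+1,\ \pm K+2\}$ with $K>20$, and $Y=-X$. Then (4) applies, so $\mathrm{Cyc}$ has radius $2K+1$. However, $\mathrm{AN}$ contains $3K=(K+2)-2(1-K)=2(K+1)-(2-K)$.

**Theorem 2 is strictly stronger than (3).** Take $h$ as above with $x=y=1$ and $w=0$, and let $f_1=h$, $f_2=h^{-1}$. The bound (3) is $[-1,2]\cup[-2,1]=[-2,2]$. For each $k$, the sets in (a) and (b) are these same two intervals. Also every $U_k+V_k$ lies in $[-1,1]$. So Theorem 2 gives $[-1,1]$.

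## 4. From finite patterns to automata

The rest of the paper proves Theorem 4. This section transfers the existence of a defect in a finite graph to a question about $\mathrm{Opt}$. Section 5 builds bijections from partial linear data. Section 6 encodes the word problem.

From now on, vectors are rows and **maps are composed from left to right**.

A *pattern* is a finite directed bipartite graph with inputs $I$ and outputs $J$. A *realization* is a bijection $\prod_{i\in I}\Sigma_i\to\prod_{j\in J}\Sigma_j$, with finite nonempty alphabets, in whose histories the value at each vertex is determined by the values at its in-neighbors. Defects are defined as before.

A realization is *linear* if the alphabets are nonzero vector spaces and the bijection is linear. It is *exact* if it is no longer a realization when any arc is deleted. We write $\mathrm{out}(\cdot)$ for the set of out-neighbors. "Adjacent" means joined by an arc in either direction.

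**Proposition 6.** From a pattern $P$, an exact linear realization $A_0$ of $P$, and sets $S\subseteq I$ and $T\subseteq J$, one can compute an RCA $f_0$ and an integer $z$ with the following properties, where $(X,Y)=(N(f_0),\tilde N(f_0))$.

- (a) If some linear realization of $P$ has a defect supported in $S\cup T$, then $z\in\mathrm{Opt}(X,Y)$.
- (b) If $z\in\mathrm{Opt}(X,Y)$, then some realization of $P$ has a defect supported in $S\cup T$.

*Proof.* Form $P^+$ by adding inputs $x,x_0$, outputs $y,y_0$, and the arcs

$$x\rightleftarrows y_0,\quad x_0\rightleftarrows y,\quad x\to T,\quad y\to S,\quad x_0\to\mathrm{out}(S),\quad y_0\to\mathrm{out}(T).$$

Below, $\alpha$ enters at $x_0$ and leaves at $y$, while $\beta$ enters at $x$ and leaves at $y_0$. Let $\alpha$ and $\beta$ range over the vectors supported in $S$ and in $T$, respectively. Then

$$g_0(\alpha,\beta,\mathbf u)=(\alpha,\beta,(\mathbf u+\alpha)A_0+\beta)$$

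is an exact realization of $P^+$. Its inverse is given by $\mathbf u=(\mathbf u'+\beta)A_0^{-1}+\alpha$.

Give the vertices of $P^+$ distinct powers of ten $\xi_v$ as positions. In the equations below, decimal expansion forces the two sides to have the same terms. Put

$$X=\{\xi_i-\xi_j:i\to j\},\qquad Y=\{\xi_i-\xi_j:j\to i\},\qquad z=\xi_x-\xi_y,$$

where $i$ ranges over the inputs and $j$ over the outputs of $P^+$.

Every realization $g$ of $P^+$ defines a reversible automaton $\hat g$. For each $m\in\mathbb Z$, a copy of $g$ reads its input $i$ from track $i$ of cell $m+\xi_i$, and writes its output $j$ on track $j$ of cell $m+\xi_j$. The input and output cell alphabets have equal size, and we identify them arbitrarily. Then $N(\hat g)\subseteq X$ and $\tilde N(\hat g)\subseteq Y$, with equalities if $g$ is exact. Set $f_0=\hat g_0$.

(a) By hypothesis there are a linear realization $A$ and a vector $\mathbf v\ne0$ supported in $S$ such that $\mathbf w=\mathbf vA$ is supported in $T$. For bits $\alpha,\beta$, put

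$$g(\alpha,\beta,\mathbf u)=(\alpha,\beta,\mathbf uA+\alpha\beta\mathbf w).$$

The inverse is given by $\mathbf u=\mathbf u'A^{-1}+\alpha\beta\mathbf v$. Since $\mathbf w$ is also supported in $\mathrm{out}(S)$ and $\mathbf v$ in $\mathrm{out}(T)$, the map $g$ realizes $P^+$.

Let $c=0$. Obtain $p$ by setting $\beta=1$, and $q$ by setting $\alpha=1$, in the copy $m=0$. Then $\hat g$ breaks $(c,p,q)$, with $\Delta(c,p)=\{\xi_x\}$ and $\Delta(\hat gc,\hat gq)=\{\xi_y\}$. By Lemma 5(b), $z\in BN(\hat g)$.

(b) The positions identify $P^+$ with an induced subgraph of $\Gamma=\Gamma(X,Y)$. In particular, $z\notin X\cup Y$.

*Claim 1. A vertex outside $P^+$ is adjacent to at most one vertex of $P^+$.*

Suppose that the output at position $n$ is adjacent to inputs $i\ne i'$ of $P^+$. Write $\xi_i-n=\xi_{i_1}-\xi_{j_1}$ and $\xi_{i'}-n=\xi_{i_2}-\xi_{j_2}$. Then $\{i,i_2\}=\{i',i_1\}$ as multisets. So $i=i_1$ and $n=\xi_{j_1}$, which is a vertex of $P^+$. The other case is symmetric.

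*Claim 2. If $D\subseteq\mathrm{out}_\Gamma(x)\cup\mathrm{out}_\Gamma(y)$ and every vertex of $D$ has an in-neighbor in $D$, then $D\subseteq S\cup T$.*

An out-neighbor of $y$ has position $\xi_y+\xi_{i_1}-\xi_{j_1}$ with $j_1\to i_1$. An out-neighbor of $x$ has position $\xi_x-\xi_{i_2}+\xi_{j_2}$ with $i_2\to j_2$. If they are adjacent, their difference is $\xi_{i_3}-\xi_{j_3}$ for some adjacent $i_3,j_3$. Hence, as multisets,

$$\{i_1,i_2\}=\{x,i_3\},\qquad\{j_1,j_2\}=\{y,j_3\}.$$

Neither $(i_1,j_1)$ nor $(i_2,j_2)$ equals $(x,y)$, since $x$ and $y$ are not adjacent. If $i_1=x$ and $j_2=y$, then $j_3=j_1=y_0$ and $i_3=i_2=x_0$, and these are not adjacent either. So $i_2=x$ and $j_1=y$, and both vertices lie in $P^+$.

It follows that $D\subseteq S\cup T\cup\{x_0,y_0\}$. The only in-neighbors of $x_0$ and $y_0$ in $P^+$ are $y$ and $x$, which proves the claim.

Now let $f$ realize $(X,Y)$, with $z\in BN(f)$. By Lemma 5(a), Lemma 5(c) and a translation, $f$ has a defect $(\omega,\omega')$ supported in $\mathrm{out}_\Gamma(x)\cup\mathrm{out}_\Gamma(y)$. By Claim 2, it is supported in $S\cup T$.

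Let $\Omega$ be the set of histories of $f$ that agree with $\omega$ outside $P^+$. Once the outside inputs are fixed, the requirement that an outside output keep its value constrains at most one input of $P^+$, by Claim 1. So $\Omega$ projects bijectively onto a product of subalphabets over the inputs of $P^+$. Symmetrically, it projects bijectively onto a product over the outputs. Thus $\Omega$ is the set of histories of a realization of $P^+$.

In this realization, the values at $x$ and $y_0$ determine each other, as do those at $x_0$ and $y$. Fixing these four values to those of $\omega$ gives a realization of $P$ that contains the defect. ∎

## 5. A completion lemma

Let $K$ be a pattern in which some ordered pairs of inputs and some ordered pairs of outputs are declared *protected*. Suppose that an input $s_*$ and an output $t_*$ are given, neither of which is the first entry of a protected pair.

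A *labelling* puts an endomorphism of a fixed space $E\ne0$ on each arc. It defines block matrices $a:V\to W$ and $b:W\to V$, where $V=E^I$ and $W=E^J$. It is *admissible* if the blocks of $1+ab$ and $1+ba$ vanish at all protected pairs. A *2-path* is a directed walk with two arcs.

**Lemma 7.** One can compute a pattern $P$, containing $K$ as an induced subgraph, with the following properties.

1. Every 2-path of $P$ from the first entry of a protected pair to the second lies in $K$.
2. From an admissible labelling with no zero label, one can compute an exact linear realization of $P$.
3. Suppose that an admissible labelling and vectors $\mathbf v,\mathbf w$ satisfy $\mathbf va=\mathbf w$, $\mathbf wb=\mathbf v$, $\mathbf v_{s_*}\ne0$ and $\mathbf w_{t_*}\ne0$. Then some linear realization of $P$ maps $\mathbf v$ to $\mathbf w$, both extended by zero.

*Proof.* After adding an isolated input and an isolated output, we may assume that each vertex is the first entry of an unprotected pair.

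For each unprotected pair $(i,i')$ of inputs, add an auxiliary output with arcs from $i$ and $s_*$ and an arc to $i'$. Symmetrically, for each unprotected pair $(j,j')$ of outputs, add an auxiliary input with arcs from $j$ and $t_*$ and an arc to $j'$. Add one further auxiliary input $i_\infty$ and one further auxiliary output $j_\infty$. Join all auxiliary inputs to all auxiliary outputs in both directions. This defines $P$, and property 1 holds.

*Correcting $ab$ and $ba$.* Fix an admissible labelling. Give each auxiliary vertex other than $i_\infty,j_\infty$ the space $E^3$. Let $V'$ and $W'$ be the sums of these spaces over the inputs and the outputs, respectively.

Define $q:V\to W'$ and $q':W'\to V$ as follows. The component of $\mathbf uq$ at $(i,i')$ is $(\mathbf u_i,\mathbf u_{s_*},0)$. Under $q'$, a value $(e_1,e_2,e_3)$ at $(i,i')$ contributes $e_1(1+ab)_{ii'}+e_3$ at $i'$.

Then $q$ is injective and $qq'=1+ab$. Also $q'$ is surjective, because every pair $(s_*,i')$ is unprotected. Symmetrically, define an injection $p:W\to V'$ and a surjection $p':V'\to W$ with $pp'=1+ba$.

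For property 3, make one modification. Choose a functional $\ell$ on $E$ with $\ell(\mathbf v_{s_*})=1$, and precompose $q$ with the projection $\mathbf u\mapsto\mathbf u+\ell(\mathbf u_{s_*})\mathbf v$. The new $q$ respects the arcs and has kernel $\langle\mathbf v\rangle$. It still satisfies $qq'=1+ab$, since $\mathbf v(1+ab)=0$. Modify $p$ in the same way, so that its kernel is $\langle\mathbf w\rangle$.

In either case, $\ker p\subseteq\ker bq$ and $\ker q\subseteq\ker ap$.

*Correcting the mixed blocks.* There is a map $r:V'\to W'$ with

$$pr=bq,\qquad rq'=p'b.$$

Indeed, the first equation defines $r$ on the image of $p$. The second equation holds on that image, because $bqq'=b+bab=pp'b$. On a complement it can be solved because $q'$ is surjective. Symmetrically, there is $r':W'\to V'$ with $qr'=ap$ and $r'p'=q'a$.

Define maps between $V\oplus V'$ and $W\oplus W'$ by

$$A=\begin{pmatrix}a&q\\p'&r\end{pmatrix},\qquad B=\begin{pmatrix}b&p\\q'&r'\end{pmatrix}.$$

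By the identities above, $C=1+AB$ vanishes outside its $V'\to V'$ block, and $D=1+BA$ vanishes outside its $W'\to W'$ block. Since $BAB+B=BC=DB$, the matrix $BAB$ differs from $B$ only in its $W'\to V'$ block.

*Making the map invertible.* Give $i_\infty$ the space $W\oplus W'$ and $j_\infty$ the space $V\oplus V'$. We use the identity familiar from Whitehead's lemma in $K$-theory, which is checked by expanding:

$$\begin{pmatrix}A&C\\D&BAB\end{pmatrix}\begin{pmatrix}BAB&D\\C&A\end{pmatrix}=1.$$

Both matrices are square, and both respect the arcs of $P$. So the first is a linear realization of $P$. In the case of property 3 it maps $\mathbf v$ to $\mathbf w$, since $\mathbf vq=0$.

In the case of property 2, every arc with an end in $K$ carries a nonzero block. To use the remaining arcs, add for each auxiliary input and each auxiliary output a new bit that is carried from the one to the other. ∎

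## 6. Encoding the word problem

In Gurevich's problem, introduce a generator for every nonempty prefix of every word, and identify generators that are declared equal. The problem then takes the following form.

We are given a finite set $G$ of generators, relations of the form $gh=k$ with $g,h,k\in G$, and distinct $g_0,g_1\in G$. The instance is *positive* if some assignment in a finite semigroup satisfies the relations and gives $g_0$ and $g_1$ different values. Otherwise it is *negative*. Positivity is undecidable.

### 6.1 Commuting triangles

A *system* is a finite digraph on $L\sqcup R$ with no arcs from $R$ to $L$, together with a list of *triangles*. Arcs inside $L$ or inside $R$ are *tape arcs*, and the others are *head arcs*. A triangle $uvw$ is a 2-path $u\to v\to w$ such that $u\to w$ is a head arc. It is *left* if $v\in L$ and *right* if $v\in R$.

A *model* assigns finite nonempty sets to the vertices and maps to the arcs, so that $[uvw]=[uw]$ for every listed triangle. Here brackets denote the composite along a path.

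We associate a system with the instance.

- $L$ consists of $o,m_0,m_1$ and three copies $g^1,g^2,g^3$ of each generator $g$.
- $R$ consists of $o'$, a copy $g'$ of each generator, and vertices $\rho_1,\rho_2$ for each relation $\rho$.

The arcs are listed below, writing $uv$ for $u\to v$. Each has a label, which is a word in $G$ and one extra letter $\theta$.

| For | Arcs | Label |
|---|---|---|
| | $oo'$, $m_0m_1$ | $1$ |
| | $m_1o$ | $\theta$ |
| | $m_1g_1'$, $m_1o'$ | $\theta g_1$ |
| | $m_1g_0'$, $m_0g_0'$, $m_0o'$ | $\theta g_0$ |
| $g\in G$, $i=1,2,3$ | $og^i$, $o'g'$, $og'$ | $g$ |
| $g\in G$, $i=1,2,3$ | $g^io$, $g'o'$, $g^io'$, $g^ig'$ | $1$ |
| $\rho:gh=k$ | $\rho_1\rho_2$, $\rho_2o'$, $h^2\rho_2$, $k^3\rho_1$, $k^3\rho_2$ | $1$ |
| $\rho:gh=k$ | $o\rho_2$, $g^1\rho_2$, $g^1\rho_1$ | $h$ |
| $\rho:gh=k$ | $o\rho_1$ | $k$ |

Each step in the following chains of paths inserts or deletes one vertex. That vertex and its two neighbors on the path are declared to be a triangle.

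$$o\,g^i\,o\,o'\sim o\,g^i\,o'\sim o\,g^i\,g'\,o'\sim o\,g'\,o'\sim o\,o'\,g'\,o'\tag{5}$$

$$\begin{aligned}o\,g^1o\,h^2o'&\sim o\,g^1o\,h^2\rho_2\,o'\sim o\,g^1o\,\rho_2\,o'\sim o\,g^1\rho_2\,o'\sim o\,g^1\rho_1\rho_2\,o'\\&\sim o\,\rho_1\rho_2\,o'\sim o\,k^3\rho_1\rho_2\,o'\sim o\,k^3\rho_2\,o'\sim o\,k^3o'\end{aligned}\tag{6}$$

$$\begin{gathered}m_1\,o\,g_1'\,o'\sim m_1\,g_1'\,o'\sim m_1\,o',\\ m_0\,m_1\,o\,g_0'\,o'\sim m_0\,m_1\,g_0'\,o'\sim m_0\,g_0'\,o'\sim m_0\,o'.\end{gathered}\tag{7}$$

In every triangle $uvw$, the labels of $uv$ and $vw$ multiply to the label of $uw$, modulo the relations. A relation is needed only for the triangles $o\,g^1\rho_1$.

**Lemma 8.** If the instance is negative, every model satisfies $[m_0o']=[m_0m_1o']$.

*Proof.* Put $\varepsilon=[oo']$ and $\mu_g=[o'g'o']$. By (5),

$$[og^io]\,\varepsilon=[og^io']=[og'o']=\varepsilon\mu_g.$$

So each $\mu_g$ preserves the image of $\varepsilon$. By (5) and (6), $\varepsilon\mu_g\mu_h=\varepsilon\mu_k$ for every relation $gh=k$. Hence the restrictions of the $\mu_g$ to this finite image satisfy all the relations. Since the instance is negative, $\varepsilon\mu_{g_0}=\varepsilon\mu_{g_1}$. Now apply (7). ∎

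### 6.2 Separating the triangles

We subdivide the system so that different triangles do not interfere. Number the triangles $1,\dots,n$.

Replace each vertex $v$ by a path $v(1)\to\dots\to v(n)$ with labels $1$. Replace each tape arc $e=vw$ by a path $v(n)\to e\to w(1)$ through a new vertex, with the old label followed by $1$. New vertices stay on the side, $L$ or $R$, of what they replace.

Replace each head arc $uw$ by all the arcs $u(\sigma)\to w(\tau)$, with the old label. List all triangles of the forms $u(\sigma)\,u(\sigma+1)\,w(\tau)$ and $u(\sigma)\,w(\tau)\,w(\tau+1)$.

Finally, let $uvw$ be the $\tau$-th old triangle.

- If it is left, let $e=uv$. Add the arc $e\to w(\tau)$ with the label of $vw$. List the triangles $u(n)\,e\,w(\tau)$ and $e\,v(1)\,w(\tau)$.
- If it is right, let $e=vw$. Add the arc $u(\tau)\to e$ with the label of $uw$. List the triangles $u(\tau)\,v(n)\,e$ and $u(\tau)\,e\,w(1)$.

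The labels still multiply correctly in every triangle. The new system has three further properties.

**(S1)** It has no loops, no cycles of length two, and no 2-path parallel to a tape arc.

The first two assertions are immediate. For the third, each tape arc is either the only tape arc leaving its tail or the only tape arc entering its head.

**(S2)** A listed triangle $uvw$ is the only 2-path from $u$ to $w$ whose middle vertex is on the same side as $v$.

For a left triangle this is clear unless its first vertex has the form $u(n)$. In that case, only the $\tau$-th old triangle can supply a head arc from a subdivision vertex to $w(\tau)$. Right triangles are symmetric.

**(S3)** Put $\hat v=v(1)$ for $v\in L$ and $\hat v=v(n)$ for $v\in R$. If the instance is negative, then in every model the image of $[\hat m_0\hat o']$ is contained in the image of $[\hat m_1\hat o']$.

To see this, assign $[\hat u\hat w]$ to each old head arc $uw$. To each old tape arc $vw$, assign the composite along the corresponding path from $\hat v$ to $\hat w$. For a head arc $uw$ and all $\sigma,\tau$, we have

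$$[\hat u\hat w]=[u(1)\cdots u(\sigma)\,w(\tau)\cdots w(n)].$$

If the $\tau$-th old triangle $uvw$ is left, it follows that

$$[\hat u\hat w]=[u(1)\cdots u(n)\,e\,v(1)\,w(\tau)\cdots w(n)]=[u(1)\cdots u(n)\,e\,\hat v\,\hat w].$$

Right triangles are symmetric. We therefore obtain a model of the old system, and Lemma 8 applies.

### 6.3 The pattern

We define a pattern $K$ from the subdivided system. Each vertex $v$ gives an input $v$ and an output $\bar v$, with arcs $v\rightleftarrows\bar v$. Each arc $vw$ gives an arc $v\to\bar w$. Each tape arc $vw$ also gives an arc $\bar v\to w$.

Let $s$ be the input associated with $\hat m_0$, and let $t$ be the output associated with $\hat o'$. Add an input $s_*$ and an output $t_*$. Add the arc $t\to s_*$, arcs from $s_*$ to all outputs except $t$, and arcs from $t_*$ to all inputs except $s_*$. The sets $S=\{s,s_*\}$ and $T=\{t,t_*\}$ then induce exactly the cycle

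$$s\to t\to s_*\to t_*\to s.$$

Protect the following pairs. By (S1) and (S2), the second column lists the middle vertices of all 2-paths from the first entry to the second.

| Protected pair | Middle vertices |
|---|---|
| $(v,v)$, for a vertex $v$ of the system | $\bar v$ |
| $(\bar v,\bar v)$, for a vertex $v$ of the system | $v$ |
| $(\bar u,\bar v)$, for a tape arc $uv$ in $L$ | $u,v$ |
| $(\bar u,\bar w)$, for a left triangle $uvw$ | $u,v$ |
| $(v,w)$, for a tape arc $vw$ in $R$ | $\bar v,\bar w$ |
| $(u,w)$, for a right triangle $uvw$ | $\bar v,\bar w$ |
| $(\hat m_1,s_*)$ | $t$ |

Neither $s_*$ nor $t_*$ occurs as a middle vertex. Indeed, a 2-path through $s_*$ goes from $t$ to a different output, and a 2-path through $t_*$ starts at $s_*$. No such pair is protected.

Let $P$ be the pattern given by Lemma 7. The table remains valid in $P$.

**Lemma 9.** An exact linear realization of $P$ can be computed from the instance. If the instance is positive, some linear realization of $P$ has a defect supported in $S\cup T$.

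*Proof.* Take endomorphisms of a space $E$, one for each generator, that satisfy the relations. Take also endomorphisms $\theta$ and $\zeta$ with $\theta g_1\zeta=0$.

Label the arcs $v\rightleftarrows\bar v$ by $1$, the arcs coming from $vw$ by the value of its label, and $t\to s_*$ by $\zeta$. Label the arcs leaving $s_*$ and $t_*$ arbitrarily.

This labelling is admissible. In the first two rows of the table, the single 2-path has product $1$. In the next four rows, the two 2-paths have equal products, which cancel. In the last row, the product is $\theta g_1\zeta=0$.

For the first assertion, take $E=\mathbb F_2^2$, and let $\theta$ and $\zeta$ be the two coordinate projections. Let all generators and all arbitrary labels be $1$. No label is zero, so Lemma 7(2) applies.

For the second assertion, take a finite semigroup witnessing positivity and adjoin an identity. Let $E$ have a basis $(e_m)$ indexed by this monoid, with generators acting by right multiplication. Let $\theta$ and $\zeta$ be the coordinate projections onto $e_1$ and $e_{g_0}$. Then $\theta g_1\zeta=0$.

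Let $\mathbf v$ equal $e_1$ at $s$ and $e_{g_0}$ at $s_*$. Let $\mathbf w$ equal $e_{g_0}$ at $t$ and at $t_*$. Both vanish elsewhere. The equation $\mathbf va=\mathbf w$ holds at $t$, and $\mathbf wb=\mathbf v$ holds at $s_*$. Since $\mathbf v_{s_*}$ and $\mathbf w_{t_*}$ are nonzero, the arbitrary labels can be chosen to make these equations hold at every other vertex. Apply Lemma 7(3). ∎

The converse must exclude nonlinear realizations as well.

**Lemma 10.** If the instance is negative, no realization of $P$ has a defect supported in $S\cup T$.

*Proof.* Suppose that $(\omega,\omega')$ is such a defect. Its support contains a cycle, so it is all of $S\cup T$. Rename letters so that $\omega$ is $0$ everywhere; no algebraic structure is implied. We construct a model of the subdivided system.

*Step 1. For each vertex $v$ of the system, the following holds, as does the statement with $v$ and $\bar v$ exchanged.*

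> $(*)$ Two histories that agree at $v$, and at all in-neighbors of $v$ other than $\bar v$, agree at $\bar v$.

Let $c,c'$ be such histories. Let $d$ be the history with the same outputs as $c$, except that $d(\bar v)=c'(\bar v)$. Then $d(v)=c'(v)=c(v)$. The inputs of $c$ and $d$ can differ only in $\mathrm{out}(\bar v)$. By the table, the only in-neighbor of $\bar v$ in that set is $v$. Hence $c(\bar v)=d(\bar v)=c'(\bar v)$. The other statement is symmetric.

*Step 2. Definition of the maps.* Let $\omega^{v,\alpha}$ be the history with input $\alpha$ at $v$ and all other inputs $0$. By $(*)$, the map $\alpha\mapsto\omega^{v,\alpha}(\bar v)$ is injective. Symmetrically, there is an injection $\Sigma_{\bar v}\to\Sigma_v$. So the first map is a bijection, and we use it to identify $\Sigma_v$ with $\Sigma_{\bar v}$.

To each arc $vw$ of the system, assign the map

$$[vw]:\alpha\mapsto\omega^{v,\alpha}(\bar w).$$

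*Step 3. The triangles commute.* Let $uvw$ be a triangle. Put $c=\omega^{u,\alpha}$, $\beta=c(\bar v)$ and $c'=\omega^{v,\beta}$. Then $c'(\bar v)=\beta$. We must show that $c(\bar w)=c'(\bar w)$.

Suppose that the triangle is right. Both histories vanish at $w$. By the rows for $(u,w)$ and $(v,w)$, both vanish at every in-neighbor of $w$ other than $\bar v$ and $\bar w$. They agree at $\bar v$, so $(*)$ gives the claim.

Suppose that the triangle is left. Let $d$ be the history with the same outputs as $c$, except that $d(\bar u)=0$. Its inputs vanish outside $\mathrm{out}(\bar u)$. By the rows for $(\bar u,\bar u)$, $(\bar u,\bar v)$ and $(\bar u,\bar w)$, the history $d$ vanishes at all in-neighbors of $\bar u,\bar v,\bar w$ other than $u$ and $v$. So does $c'$.

The vertex $v$ is not an in-neighbor of $\bar u$. Thus $c'(\bar u)=0=d(\bar u)$, and $(*)$ gives $d(u)=c'(u)$. Next, $d(\bar v)=\beta=c'(\bar v)$, and $(*)$ gives $d(v)=c'(v)$. So $d$ and $c'$ agree at all in-neighbors of $\bar w$, and $c(\bar w)=d(\bar w)=c'(\bar w)$.

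*Step 4. The contradiction.* There is no arc $s_*\to t$, so $\omega'(t)$ is the image of $\omega'(s)$ under $[\hat m_0\hat o']$. By (S3), some history $c=\omega^{\hat m_1,\beta}$ satisfies $c(t)=\omega'(t)$.

By the last row of the table, $c$ vanishes at every other in-neighbor of $s_*$. So does $\omega'$, because there is no arc $t_*\to s_*$. Therefore $\omega'(s_*)=c(s_*)=0$. This contradicts the fact that $s_*$ is in the support. ∎

**Proof of Theorem 4.** From an instance, compute $P$, $S$, $T$ and the exact realization of Lemma 9. Proposition 6 then gives $f_0$ and $z$. By Lemmas 9 and 10, $z\in\mathrm{Opt}(N(f_0),\tilde N(f_0))$ if and only if the instance is positive. This is undecidable by Gurevich's theorem. ∎

## 7. Consequences

**Corollary 11.** Every computable function of $(X,Y)$ differs from $\mathrm{Opt}(X,Y)$ on infinitely many realizable pairs. Moreover, the least alphabet size of an RCA with $(N,\tilde N,BN)=(X,Y,\mathrm{Opt}(X,Y))$ has no computable upper bound.

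*Proof.* Finitely many exceptions could be corrected by a table, contradicting Theorem 4.

An RCA attaining $\mathrm{Opt}$ exists, as a finite product. With a computable bound on its alphabet, one could list all pairs of mutually inverse local rules with the given neighborhoods, up to that alphabet size. Their block neighborhoods are computable from (2) and the Fact, whose conditions involve finitely many cells. This would compute $\mathrm{Opt}$. ∎

In particular, the first two inclusions of Theorem 1 are each strict for infinitely many pairs. The cycle bound is therefore not always optimal, and no computable bound is. Nor can it be restricted to short cycles.

**Corollary 12.** For every $m\ge1$ there are an RCA $f$ and $z\in BN(f)$ such that the only cycle witnessing $z\in\mathrm{Cyc}(N(f),\tilde N(f))$ has length $2m$.

*Proof.* Apply Lemma 7 to a cycle of length $2m$ with no protected pairs. Take $E=\mathbb F_2$, all labels $1$, and $\mathbf v,\mathbf w$ equal to $1$ on the cycle. Then apply Proposition 6(a), with $S\cup T$ the vertex set of this cycle. By Claim 2 in its proof, every witnessing cycle lies, after translation by $\xi_y$, in $S\cup T$. ∎

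## References

1. P. Arrighi and V. Nesme, *The block neighborhood*, Proceedings of JAC 2010, 43–53. arXiv:1012.1334.
2. B. Schumacher and R. F. Werner, *Reversible quantum cellular automata*. arXiv:quant-ph/0405174.
3. P. Arrighi, V. Nesme and R. F. Werner, *Bounds on the speedup in quantum signalling*, Phys. Rev. A 95 (2017). arXiv:0910.4461.
4. P. Arrighi, V. Nesme and R. F. Werner, *One-dimensional quantum cellular automata over finite, unbounded configurations*. arXiv:0711.3517.
5. Yu. Gurevich, *The word problem for some classes of semigroups* (in Russian), Algebra i Logika 5 (1966), 25–35. See also Yu. Gurevich and H. R. Lewis, *The word problem for cancellation semigroups with zero*, J. Symbolic Logic 49 (1984), 184–191.
6. C. T. Li, *Undecidability of network coding, conditional information inequalities, and conditional independence implication*. arXiv:2205.11461.
7. L. Kühne and G. Yashfe, *On entropic and almost multilinear representability of matroids*. arXiv:2206.03465.
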